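\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bE}{\mathbb E}
\newcommand{\Kb}{\overline K}
\newcommand{\Fb}{\overline F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Effective isolation of Euclidean minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

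\begin{abstract}
Let $K$ be a number field of unit rank $r\geq2$, discriminant $\pm D$ and regulator $R$. Shapira and Wang gave a triply exponential bound for the cost of computing the Euclidean minimum $M(K)$ when $K$ is not CM, and left the CM case without a bound. Put $E=D^{CR^{2/r}}$, where $C$ depends only on the degree. We prove:\\
(1) If $K$ is not CM, then $M(K)$ can be computed in time $\exp\exp E$.\\
(2) If $K$ is CM, sextic fields included, then $M(K)$ can be computed in time $\exp\exp\exp\exp E$.\\
The same quantities bound the number of points whose minimum is close to $M(K)$, and they yield an explicit gap below $M(K)$ in the inhomogeneous spectrum.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Background}
Let $K$ be a number field of degree $d$, with ring of integers $\cO_K$, unit rank $r$ and regulator $R$. Write $D$ for the absolute value of its discriminant. The absolute value of the norm extends continuously to a function $N$ on $\Kb=K\otimes_\bQ\bR$.

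\begin{definition}
For $z\in\Kb$ put $m(z)=\inf_{\gamma\in\cO_K}N(z+\gamma)$. The {\bf inhomogeneous spectrum} of $K$ is $m(\Kb)$, and its {\bf Euclidean minimum} is $M(K)=\sup_{x\in K}m(x)$. We call $M(K)$ {\bf isolated} if it is an isolated point of the spectrum, and {\bf attained} if the infimum defining $m(z)$ is a minimum whenever $m(z)=M(K)$.
\end{definition}

The field is norm-Euclidean if $M(K)<1$ and is not if $M(K)>1$. One always has $M(K)=\sup_{\Kb}m$ \cite[Corollary 1]{C06}, and $M(K)\geq m(1/2)\geq2^{-d}$. We regard $m$ as a function on the torus $\Kb/\cO_K$, and call the points of $K/\cO_K$ {\bf rational}. A survey of the subject is \cite{L95}. Three questions concern us:
\begin{enumerate}
\item Is $M(K)$ attained and isolated?
\item If so, how wide is the gap below it, and how many points come close to it?
\item How long does it take to compute $M(K)$?
\end{enumerate}

For non-CM fields with $r\geq2$, Cerri \cite{C06} answered (1) positively by means of Berend's theorem \cite{B83}. Practical algorithms are due to Cerri \cite{C07} and Lezowski \cite{Le14}. Shapira and Wang \cite{SW14} used the classification of self-joinings in \cite{LW12} to show that $M(K)$ is attained, isolated and computable for every field with $r\geq3$. For non-CM fields with $r\geq2$ they also deduced from \cite{W11} that the cost of computing $M(K)$ is at most
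\begin{equation}\label{old}
\exp\exp\exp\big(D^{C\mathcal F^2}\big).
\end{equation}
Here $C=C(d)$, and $\mathcal F$ is the least possible bound for the logarithmic Mahler measures of a system of fundamental units. As they point out, their method gives no bound for CM fields, because \cite{LW12} is ineffective. It also does not reach CM fields with $r=2$.

\subsection{Statement of main results}
We answer all three questions, with explicit bounds, whenever $r\geq2$.

\begin{theorem}\label{main}
For each $d$ there is an effective constant $C$ with the following property. Let $K$ have degree $d$ and unit rank $r\geq2$, and put
\[
E=D^{CR^{2/r}},\qquad
B=\begin{cases}\exp\exp E&\text{if $K$ is not CM},\\
\exp\exp\exp\exp E&\text{if $K$ is CM}.\end{cases}
\]
\begin{enumerate}
\item At most $B$ points $z\in\Kb/\cO_K$ satisfy $m(z)\geq M(K)-D^{-C}$. All of them are rational, of order at most $e^B$.
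\item $M(K)$ is attained and isolated, and the inhomogeneous spectrum does not meet the interval $(M(K)-e^{-B},M(K))$.
\item $M(K)$, and all $z\in\Kb/\cO_K$ with $m(z)=M(K)$, can be computed in at most $B$ bit operations.
\end{enumerate}
\end{theorem}

The input in (3) is the multiplication table of an integral basis, with entries of size $D^{O_d(1)}$; such a basis exists by Lemma \ref{geom}. Since $R\ll_d\mathcal F^r$, the non-CM bound has one exponential fewer than \eqref{old}, and its exponent is no larger, up to the constant. For non-CM fields we control the spectrum at every level.

\begin{theorem}\label{levels}
If $K$ is not CM, $r\geq2$ and $n\geq1$ is an integer, then the set $\{z\in\Kb/\cO_K:m(z)\geq1/n\}$ consists of at most
\[
\exp\exp\big((nD)^{CR^{2/r}}\big)
\]
rational points. They can be listed, with their values of $m$, in that many bit operations.
\end{theorem}

The analytic scheme in \S\S\ref{sec:clusters}--\ref{sec:sep} goes back to Furstenberg \cite{F67} and, in quantitative form, to Bourgain, Lindenstrauss, Michel and Venkatesh \cite{BLMV09}. Two very close orbits produce a large difference set, while a mean square estimate shows that a set avoiding a ball is thin. Wang \cite{W11} carried this out for non-CM fields, and Gayfulin and Moshchevitin \cite{GM23} gave a version on the circle that avoids entropy. For non-CM fields, a doubly exponential separation of orbits is close to what \cite{W11} provides. We prove a version that uses only a bounded piece of each orbit. This lets us follow orbits on a grid, in the spirit of \cite{BS52,C07}, instead of running through all possible denominators as in \cite{SW14}.

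For CM fields we do not classify orbit closures. We show that if the mean square estimate fails near the top of the spectrum, then some point has a minimum larger than $M(K)$. The starting point is the observation in \cite[\S4.3]{SW14} that the norm has a strict minimum along an invariant affine subspace not containing $0$.

Two natural goals are not reached here. We prove nothing in unit rank one, where the isolation of $M(K)$ is a conjecture going back to Barnes and Swinnerton-Dyer (see \cite{L95}). We also do not obtain a polynomial, or even a singly exponential, running time, and we have no reason to think that either value of $B$ is sharp.

\section{Generalities}

\subsection{Notation and twisted distances}
From now on $r\geq2$. All constants $C,C_0,C_1,\dots$, and all implied constants, are effective and depend only on $d$. An unnumbered $C$ may change from one occurrence to the next.

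Let $I$ be the set of the $r+1\geq3$ infinite places, with local degrees $d_i$. We write $x=(x_i)_{i\in I}$ for $x\in\Kb$, with $x_i\in\bR$ or $\bC$, and put
\[
\|x\|=\max_i|x_i|,\qquad N(x)=\prod_i|x_i|^{d_i},\qquad \Tr x=\sum_id_i\re x_i .
\]
For invertible $x$ put $|x|=(|x_i|)_i$ and $h(x)=\max_i\big|\log|x_i|\big|$. Let $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$.

A {\bf twist} is an element of the group
\[
\cA=\{a\in\Kb:\ a_i>0\text{ for all }i,\ N(a)=1\}\cong\bR^r,
\]
and $\cA(T)=\{a\in\cA:h(a)\leq T\}$. For $y\geq1$, let $a^{(i)}(y)$ be the twist whose $i$-th coordinate is $y$ and whose other coordinates are equal to each other. Those coordinates lie between $y^{-1}$ and $y^{-1/d}$, so $h(a^{(i)}(y))=\log y$.

For a fractional ideal $\Lambda$ of $K$ put $m_\Lambda(z)=\inf N(z+\Lambda)$, $M(\Lambda)=\sup_{\Kb}m_\Lambda$, and
\[
f_\Lambda(z,a)=\min_{\gamma\in\Lambda}\|a(z+\gamma)\|\qquad(z\in\Kb,\ a\in\cA).
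\]
Since $N(w)^{1/d}=\inf_a\|aw\|$ for all $w\in\Kb$, we have
\begin{equation}\label{inf}
m_\Lambda(z)^{1/d}=\inf_{a\in\cA}f_\Lambda(z,a).
\end{equation}
We drop the subscript of $f$ when $\Lambda$ is understood. For units $u$ and twists $a,b$,
\begin{equation}\label{rules}
\begin{gathered}
f(uz,a)=f(z,a|u|),\qquad f(z,ab)\geq e^{-h(b)}f(z,a),\\
|f(z,a)-f(z',a)|\leq\|a(z-z')\|.
\end{gathered}
\end{equation}

\begin{definition}
A point $z$ is {\bf $\eps$-good} on $\Omega\subset\cA$ if $f(z,a)\geq\eps$ for all $a\in\Omega$.
\end{definition}

Thus $m_\Lambda(z)\geq\eps^d$ exactly when $z$ is $\eps$-good on all of $\cA$.

\subsection{The group of units}
A field is CM if and only if it has a proper subfield of the same unit rank \cite{P75}. If $K$ is CM, let $F$ be its maximal totally real subfield. The regulators of $F$ and $K$ then agree up to a bounded factor \cite[Proposition 4.16]{Wa97}.

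Let $U$ be the group of squares of units of $F$ if $K$ is CM, and of $K$ otherwise. Then $\log|U|$ is a lattice of covolume $\asymp R$ in $\log\cA$. Choose $u_1,\dots,u_r\in U$ realizing its successive minima for $h$, in increasing order, and let $G$ be the group they generate. Kronecker's theorem gives $h(u_1)\gg1$, and Minkowski's second theorem gives $\prod_lh(u_l)\ll R$. Hence $R\gg1$ and
\begin{equation}\label{units}
h(u_r)\ll R,\qquad h(u_1)h(u_2)\ll\mu,\qquad\text{where }\mu=1+R^{2/r}\ll R^{2/r}.
\end{equation}
We also use the bound $R\ll D^{1/2}(\log D)^d$ \cite{S91}.

\subsection{Uniform bounds for twisted lattices}
Fix $\Lambda$, a number $\eps>0$, and an integer
\begin{equation}\label{A}
A\geq\max\big(D,\ N(\Lambda),\ N(\Lambda)^{-1},\ \eps^{-1}\big).
\end{equation}
Put $P=A^{C_0}$, where $C_0$ is a large integer. In particular, $P$ may be assumed larger than any given constant. Let $\Lambda^\vee=\Lambda^{-1}\mathfrak d^{-1}$ be the dual of $\Lambda$ for the trace form, $\mathfrak d$ being the different.

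\begin{lemma}\label{geom}
The following hold for every $a\in\cA$.
\begin{enumerate}
\item $h(u_l)\leq P$ for all $l$, and some $u\in G$ has $h(a/|u|)\leq P$.
\item The lattice $a\Lambda$ has a basis of vectors with $\|\cdot\|\leq P$, its non-zero vectors have $\|\cdot\|\geq1/P$, and $f(z,a)\leq P$ for all $z$.
\item There is a set $\Xi(a)\subset\Lambda^\vee$ of at most $P$ elements, each satisfying $P^{-1}\leq|\xi_i|/a_i\leq P$ for all $i$, with the following property. If $k\geq1$ and $x,z_1,\dots,z_k\in\Kb$ satisfy $f(z_p-x,a)\geq1/A$ for all $p$, then some $\xi\in\Xi(a)$ has
\[
\Big|\sum_{p=1}^k\ee(\Tr(\xi z_p))\Big|\geq k/P.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{units} and the bound on $R$. The lattice $a\Lambda$ has covolume at most $A^2$, and its non-zero vectors satisfy $\|w\|\geq N(w)^{1/d}\geq1/A$. So (2) follows from Minkowski's second theorem.

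For (3), fix a smooth function $\phi$ of integral $1$ supported in $\{\|w\|<1\}$. The function $z\mapsto\sum_{\gamma\in\Lambda}\phi(Aa(z-x+\gamma))$ vanishes at every $z_p$. Summing its Fourier series over $p$ gives
\[
k\leq\sum_{0\neq\xi\in\Lambda^\vee}\big|\widehat\phi\big(\xi/(Aa)\big)\big|\,\Big|\sum_p\ee(\Tr(\xi z_p))\Big|.
\]
Non-zero elements of $\Lambda^\vee$ have $N(\xi)\geq A^{-2}$, so $a^{-1}\Lambda^\vee$ has $O((AX)^d)$ points with $\|\cdot\|\leq X$ when $X\geq1$. As $\widehat\phi(y)\ll\|y\|^{-d-1}$, the terms with $\|\xi/a\|>X$ contribute $O(kA^{2d+1}/X)$. This is at most $k/2$ for a suitable $X=A^C$. Let $\Xi(a)$ consist of the remaining $\xi$. The lower bounds for their coordinates follow from $N(\xi)\geq A^{-2}$.
\end{proof}

Our only transcendence input is the following form of the theorem of Baker and W\"ustholz \cite{BW93}. Let $x_1,x_2,x_3$ be non-zero algebraic numbers in a field of degree at most $d$. Let $H_l\geq1$ bound both the absolute logarithmic height of $x_l$ and the modulus of the principal value $\log x_l$. If $b_1,b_2,b_3$ are integers of modulus at most $b$, where $b\geq3$, and $\tau=\sum b_l\log x_l\neq0$, then
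\[
\log|\tau|\geq-CH_1H_2H_3\log b .
\]

\begin{lemma}\label{baker}
Let $i\in I$ and $X\geq P$. There are $g\in G$ and $\tau\in\bC$ with
\[
g_i=e^\tau,\qquad X^{-C_1\mu}\leq|\tau|\leq X^{-1},\qquad h(g)\leq X^{C_1}.
\]
If $i$ is real or $K$ is CM, then $\tau$ is real.
\end{lemma}

\begin{proof}
Let $n=\lceil X^4\rceil$. For $0\leq p,q\leq n$, the principal logarithms of the numbers $(u_1^pu_2^q)_i$ lie in a rectangle of size $4nP\times2\pi$. It is covered by $O(nX^3)$ sets of diameter $1/X$, which is fewer than $(n+1)^2$. So two of the logarithms differ by some $\tau$ with $|\tau|\leq1/X$. Let $g$ be the quotient of the corresponding units. Then $h(g)\leq2nP$, and $\tau\neq0$ because $g\neq1$.

Now $\tau$ is an integer combination of $\log(u_1)_i$, $\log(u_2)_i$ and $\log(-1)$ with coefficients $O(n)$. The lower bound follows from the theorem above and \eqref{units}. If $i$ is real or $K$ is CM, then $g_i>0$, so $\tau$ is real.
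\end{proof}

\section{Computational complexity in non-CM fields}

Only Proposition \ref{noncm} and the proof of Theorem \ref{levels} require $K$ to be non-CM. The other results of this section will be used again for CM fields.

\subsection{Clusters of good points}\label{sec:clusters}

\begin{definition}
A {\bf $(k,\rho)$-cluster} at $i\in I$ is a family $z_1,\dots,z_k\in\Kb$ of points that are $\eps$-good on $\cA(2\log(1/\rho))$ and satisfy
\[
\|z_p\|\leq2P,\qquad k^{-4}\rho\leq|(z_p-z_q)_i|\leq2\rho\quad(p\neq q).
\]
The pair $(\Lambda,\eps)$ is {\bf $\ell$-sparse}, where $\ell\geq P$, if there is an integer $k$ with $2\leq k\leq e^\ell$ such that no $(k,\rho)$-cluster with $\rho\leq e^{-\ell}$ exists at any place.
\end{definition}

We rule out clusters by averaging over the powers of a unit. Write $\bE_n$ for the average over $0\leq n<n_0$.

\begin{lemma}\label{expsum}
Let $i\in I$, $Y\geq P$ and $\lambda(Y)=Y^{C_2\mu}$. There are $g\in G$, $n_0\geq1$ and $\theta\in\bC$ with $|\theta|=1$ such that:
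\begin{enumerate}
\item $h(g^n)\leq\lambda(Y)/2$ and $|g_i^n|\leq2$ for $0\leq n<n_0$;
\item $\bE_n\ee(\Tr(g^nw))\ll Y^{-1/8}$ for every $w\in\Kb$ with
\[
|w_i|\leq Y,\qquad|\re(\theta w_i)|\geq Y^{3/4},\qquad|w_j|\leq e^{-\lambda(Y)}\quad(j\neq i).
\]
\end{enumerate}
If $i$ is real or $K$ is CM, then $\theta=\pm1$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{baker} with $X=Y^2$, and put $\theta=\tau/|\tau|$ and $n_0=\lceil Y^{-5/8}/|\tau|\rceil$. Then $|n\tau|\leq Y^{-5/8}$ for $n<n_0$, and (1) holds if $C_2$ is large. For $w$ as in (2),
\[
\Tr(g^nw)=d_i\re w_i+n\kappa+O(Y^{-1/4}),\qquad\kappa=d_i|\tau|\re(\theta w_i).
\]
Here $|\tau|Y^{3/4}\leq|\kappa|\leq1/2$. Summing the geometric series gives $\bE_n\ee(n\kappa)\ll1/(n_0|\kappa|)\leq Y^{-1/8}$.
\end{proof}

The next lemma says that a large part of any cluster lies close to a line determined by a dual vector.

\begin{lemma}\label{resonance}
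Let $k\geq P^7$, and let $\theta$ be given by Lemma \ref{expsum} for the place $i$ and $Y=k^{400}$. Let $z_1,\dots,z_k$ be a $(k,\rho)$-cluster at $i$ with $\rho\leq e^{-2d\lambda(Y)}$, and put $a=a^{(i)}(k^{390}/\rho)$.

For every non-empty $J\subset\{1,\dots,k\}$ and every $b\in\cA(5\log P)$, there are $\xi\in\Xi(ab)$ and $J'\subset J$ with $|J'|\geq|J|/(2P^3)$ such that, for distinct $p,q\in J'$, the point $w=\xi(z_p-z_q)$ satisfies
\begin{gather}
k^{385}\leq|w_i|\leq k^{391},\qquad|w_j|\leq\rho^{1/(2d)}\quad(j\neq i),\label{size}\\
|\re(\theta w_i)|\leq2k^{300}.\label{res}
\end{gather}
\end{lemma}

\begin{proof}
For $\xi\in\Xi(ab)$ we have $P^{-6}\leq|\xi_j|/a_j\leq P^6$ for all $j$, and $a_j\leq\rho^{1/d}$ for $j\neq i$. So \eqref{size} holds for all such $\xi$ and all $p\neq q$.

Let $g,n_0$ be as in Lemma \ref{expsum}. For $n<n_0$ we have $h(ab|g^n|)\leq2\log(1/\rho)$, and therefore $f(g^nz_p,ab)\geq\eps\geq1/A$. By Lemma \ref{geom}(3),
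\[
\sum_{\xi\in\Xi(ab)}\Big|\sum_{p\in J}\ee(\Tr(\xi g^nz_p))\Big|^2\geq|J|^2/P^2 .
\]
Averaging over $n$, we find one $\xi$ with
\[
\sum_{p,q\in J}\bE_n\ee\big(\Tr(g^n\xi(z_p-z_q))\big)\geq|J|^2/P^3 .
\]
By Lemma \ref{expsum}, a pair with $|\re(\theta\xi_i(z_p-z_q)_i)|\geq k^{300}$ contributes $O(k^{-50})$. Hence at least $|J|^2/(2P^3)$ ordered pairs, the diagonal included, violate this inequality. Choose the $q$ that occurs as second entry in the most such pairs, and let $J'$ be the set of its partners $p$. Then \eqref{res} follows from the triangle inequality.
\end{proof}

\begin{proposition}\label{noncm}
If $K$ is not CM, then $(\Lambda,\eps)$ is $\ell$-sparse with $\ell=A^{C\mu}$.
\end{proposition}

\begin{proof}
Take $k=P^{C_3}$, with $C_3$ a large integer, and $\ell=2d\lambda(k^{400})$. Suppose there is a $(k,\rho)$-cluster at $i$ with $\rho\leq e^{-\ell}$. Lemma \ref{resonance}, applied to the whole cluster with $b=1$, gives $\xi\in\Xi(a)$ and a set $J'$ with $|J'|\geq k/(2P^3)$. If $i$ is real, then \eqref{size} and \eqref{res} contradict each other.

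Suppose $i$ is complex. Then $F_i=\{x\in K:x_i\in\bR\}$ is a proper subfield. As $K$ is not CM, $F_i$ has fewer infinite places than $K$. So two distinct places $j,j'$ of $K$ lie over the same place of $F_i$ (compare \cite[\S2.1]{W11}). Choose $b\in\cA(5\log P)$ with $b_j/b_{j'}=P^5$. Applying Lemma \ref{resonance} to $J'$ and $b$ gives $\xi'\in\Xi(ab)$ and a subset of $J'$ containing two indices $p\neq q$.

By \eqref{size} and \eqref{res}, the arguments of $\theta\xi_i(z_p-z_q)_i$ and $\theta\xi_i'(z_p-z_q)_i$ are both within $O(k^{-85})$ of $\pi/2$ modulo $\pi$. So $x=\xi/\xi'$ satisfies $\im x_i\ll k^{-85}|x_i|$. Moreover,
\begin{equation}\label{ratio}
P^{-2}\leq b_l|x_l|\leq P^2\qquad(l\in I),
\end{equation}
and in particular $\|x\|\leq P^7$.

The norm $n$ of the integral ideal $\xi'\Lambda\mathfrak d$ is at most $P^{d+2}$, and $nx\in\cO_K$. Thus $n(x_i-\overline{x_i})$ is an algebraic integer of degree at most $d^2$. Its modulus is $O(P^{d+9}k^{-85})$, and its conjugates have modulus at most $2P^{d+9}$. For large $C_3$ it must vanish. Then $x\in F_i$, so $|x_j|=|x_{j'}|$. But \eqref{ratio} gives $|x_{j'}|/|x_j|\geq P$, a contradiction.
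\end{proof}

\subsection{Separation of good points}\label{sec:sep}

\begin{proposition}\label{sep}
Suppose $(\Lambda,\eps)$ is $\ell$-sparse, and let $L\geq e^{C_4\mu\ell}$. Let $T\geq L$ and $a\in\cA$. If $z,z'\in\Kb$ are $\eps$-good on $a\cA(2T)$, then
\[
\|a(z-z')\|\leq e^{-L}\quad\Longrightarrow\quad\|a(z-z')\|<e^{-T}.
\]
\end{proposition}

\begin{proof}
Suppose not. Then $\delta=a_i|z_i-z_i'|$ lies in $[e^{-T},e^{-L}]$ for some $i$. Put $\rho_1=e^{-24\ell}$ and
\[
\cP=\{y_i:\ y\in\Kb,\ \|y\|\leq2P,\ y\text{ is $\eps$-good on }\cA(48\ell)\}\subset\bC .
\]

{\bf Step 1.} We cover $\cP-\cP$ by few discs. Let $k\leq e^\ell$ be as in the definition of sparseness. If $\rho_1\leq\rho\leq e^{-\ell}$, a disc of radius $\rho$ cannot contain $k$ points of $\cP$ at mutual distance at least $k^{-4}\rho$. So its intersection with $\cP$ is covered by $k$ discs of radius $k^{-4}\rho$.

Start with a cover of $\cP$ by at most $e^{3\ell}$ discs of radius $e^{-\ell}$, and subdivide in this way until the radius is at most $\rho_1$. The number $n$ of rounds satisfies $k^{4(n-1)}<e^{23\ell}$, so $k^n\leq e^{7\ell}$. Hence $\cP$ is covered by at most $e^{10\ell}$ discs of radius $\rho_1$, and $\cP-\cP$ by at most $e^{20\ell}$ discs of radius $2\rho_1$.

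{\bf Step 2.} We exhibit many points of $\cP-\cP$. Let $c=a^{(i)}(e^{-P}/\delta)$, and choose $u\in G$ with $h(ac/|u|)\leq P$. Then $h(|u|/a)\leq T+P$, and $\Delta=u(z-z')$ satisfies
\[
e^{-2P}\leq|\Delta_i|\leq1,\qquad|\Delta_j|\leq e^{P-L}\quad(j\neq i).
\]
Take $g,\tau$ from Lemma \ref{baker} with $X=1/\rho_1$, and let $0\leq n\leq1/(2|\tau|)$. If $C_4$ is large, then $h(g^n)\leq L/4$. Consequently $\|g^n\Delta\|\leq2$, and by \eqref{rules} both $g^nuz$ and $g^nuz'$ are $\eps$-good on $\cA(48\ell)$. Translating them by a common element of $\Lambda$ brings both into $\{\|y\|\leq2P\}$. Therefore $e^{n\tau}\Delta_i\in\cP-\cP$.

These are at least $1/(2|\tau|)$ points, and those with indices $n,n'$ are at distance at least $e^{-2P}|n-n'||\tau|/3$. A disc of radius $2\rho_1$ contains at most $13e^{2P}\rho_1/|\tau|$ of them. So at least $e^{-2P}/(26\rho_1)\geq e^{22\ell}/26$ such discs are needed to cover $\cP-\cP$. This contradicts Step 1.
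\end{proof}

Put $Q=\lceil e^{2dL}\rceil$. By Lemma \ref{geom}(2), the torus $\Kb/\Lambda$ is covered by the images of at most $Q$ sets of diameter $e^{-L}$.

\begin{corollary}\label{finite}
Under the hypotheses of Proposition \ref{sep}, the set $\{z\in\Kb/\Lambda:m_\Lambda(z)\geq\eps^d\}$ has at most $Q$ points. Each of them is represented by $\gamma/(u_1^p-1)$ for some $\gamma\in\Lambda$ and $1\leq p\leq Q$.
\end{corollary}

\begin{proof}
By \eqref{inf}, Proposition \ref{sep} applies to these points for every $T$. So two of them within distance $e^{-L}$ coincide, which gives the count. The set is invariant under $u_1$, so each of its points is fixed by some $u_1^p$ with $1\leq p\leq Q$.
\end{proof}

\subsection{The algorithm}
In this subsection $\Lambda=\cO_K$. The units $u_1,\dots,u_r$, an approximation to $R$, and an integral basis with $\|\cdot\|\leq P$ can be found by exhaustive search in time $\exp(D^C)$. This is negligible in what follows.

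\begin{proposition}\label{algo}
There is an algorithm with the following properties. Its input is $K$, an integer $L\geq e^P$, and a number $t\in P^{-11}\bZ$ with $1/A\leq t\leq P^d$. After at most $e^{CL}$ bit operations it outputs a list of points $x\in K$, together with the exact values $m(x)$. If $\eps=t^{1/d}$ and $L$ satisfy the hypotheses of Proposition \ref{sep}, then the list represents every $z\in\Kb/\cO_K$ with $m(z)\geq t+e^{-L}$.
\end{proposition}

\begin{proof}
In this proof, coefficients refer to the integral basis above. By Cramer's rule, those of $w$ are at most $P^C\|w\|$ in modulus. Put $T=4L$, $H=\lceil e^{3T}\rceil$ and $u=u_1$.

{\bf Step 1.} Let $\cY$ be the set of $y\in H^{-2d}\cO_K$ such that $N(w)\geq t$ for all $w\in y+\cO_K$ with coefficients in $[-H,H]$. Compute $\cY/\cO_K$.

Every $y\in\cY$ is $\eps$-good on $\cA(2T)$. Indeed, $\|aw\|<\eps$ and $h(a)\leq2T$ imply that $N(w)<t$ and that $w$ has coefficients in $[-H,H]$.

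Conversely, suppose $m(z)\geq t+e^{-L}$, and round the coefficients of $z$ to obtain $y\in H^{-2d}\cO_K$. Adding $z-y$ to any of the points $w$ above changes its norm by $O(P^dH^{-d-1})$, which is less than $e^{-L}$. So $y\in\cY$, and $\|y-z\|<e^{-T}$.

{\bf Step 2.} Let $y_0$ run through representatives of $\cY/\cO_K$ with coefficients in $[0,1)$. For $n<Q$, choose any $y_{n+1}\in\cY$ with $\|y_{n+1}-uy_n\|\leq e^{-2L}$, and stop if there is none. Whenever $p\geq1$ and $\|y_p-y_0-\gamma\|<1/2$ for some $\gamma\in\cO_K$, record the candidate $\gamma/(u^p-1)$. Such a $\gamma$ is unique.

Assume the hypotheses of Proposition \ref{sep}, and let $m(z)\geq t+e^{-L}$. After translating $z$, we have $\|y_0-z\|<e^{-T}$ for some $y_0$. We claim that $y_n$ exists and that $\|y_n-u^nz\|<e^{-T}$ for all $n\leq Q$. If this holds for some $n<Q$, then $\|uy_n-u^{n+1}z\|\leq e^{-3L}$. By Step 1 there is a point of $\cY$ within $e^{-T}$ of $u^{n+1}z$, so $y_{n+1}$ exists. Whichever choice is made, it is within $e^{-L}$ of $u^{n+1}z$. By Proposition \ref{sep} it is then within $e^{-T}$, which proves the claim.

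By Corollary \ref{finite}, $(u^p-1)z=\gamma\in\cO_K$ for some $1\leq p\leq Q$. Then $\|y_p-y_0-\gamma\|<2e^{-T}$, so $z$ is recorded.

{\bf Step 3.} For each candidate $x$, generate its $G$-orbit in $K/\cO_K$. Discard $x$ as soon as more than $Q$ points have appeared. By Corollary \ref{finite}, the points $z$ of Step 2 are not discarded. For the surviving candidates compute
\[
m(x)=\min\{N(w):w\in Gx+\cO_K,\ \|w\|\leq Pe^P\}.
\]
To justify this formula, note that $N$ takes a discrete set of values on $x+\cO_K$. So $m(x)=N(w)\leq P^d$ for some $w\in x+\cO_K$. If $w\neq0$, Lemma \ref{geom}(1) gives $g\in G$ with $\|gw\|\leq e^PN(w)^{1/d}$.

Each step involves $e^{O(L)}$ arithmetic operations and comparisons, on elements of $K$ of bit length $e^{O(L)}$. The thresholds $e^{-2L}$ and $Pe^P$ may be replaced by slightly larger rational numbers. This gives the running time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levels}]
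Take $A=2nD$, $t=1/A$ and $\eps=t^{1/d}$. By Proposition \ref{noncm}, the hypotheses of Proposition \ref{sep} hold with an integer $L\leq\exp(A^{C\mu})$. Since $t+e^{-L}\leq1/n$, the theorem follows from Corollary \ref{finite} and Proposition \ref{algo}.
\end{proof}

\section{Euclidean minima of CM fields}

For a CM field, the line found in Lemma \ref{resonance} may be tangent to an invariant subtorus, and the proof of Proposition \ref{noncm} breaks down. We will project along this subtorus to a torus attached to $F$. A cluster controls the projection only for twists in a long slab, so we first show that such control is enough.

\subsection{Slabs in totally real fields}
For $i\in I$ and $S>0$ put
\[
\Sigma_i(S)=\{a\in\cA:\ |\log a_i|\leq S,\ h(a)\leq e^S\}.
\]

\begin{proposition}\label{slab}
Let $K$ be totally real with $r\geq2$, let $\Lambda,\eps,A$ satisfy \eqref{A}, and let $S\geq\exp(A^{C\mu})$. If some point $z$ is $\eps$-good on $\Sigma_i(S)$, then $M(\Lambda)^{1/d}\geq\eps-1/A$.
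\end{proposition}

\begin{proof}
By Proposition \ref{noncm}, Proposition \ref{sep} applies with some $L\leq\exp(A^{C\mu})$. Let $Q=\lceil e^{2dL}\rceil$ as before. Note that $G\subset\cA$.

{\bf Step 1.} We choose generators of $G$ that are almost parallel to the slab. Take $g,\tau$ from Lemma \ref{baker} with $X=Q$. Put $v_0=g$. For $1\leq l\leq r$, multiply $u_l$ by a power of $g$, with exponent at most $P/|\tau|+1$ in modulus, to get $v_l$ with $|\log(v_l)_i|\leq|\tau|$. Then $v_0,\dots,v_r$ generate $G$. There is $H=Q^{C\mu}$ with $H\geq Q$ and $H\geq1/|\tau|$ such that
\[
|\log(v_l^n)_i|\leq1,\qquad h(v_l^n)\leq H\qquad(0\leq n\leq Q,\ 0\leq l\leq r).
\]
Since $\log H\ll\mu L$ and the slab grows with $S$, it suffices to treat $S=100\log H$. Put $T=S/4$, so that $T>L$.

{\bf Step 2.} We find approximate periods. For each $l$, there are $0\leq p<q\leq Q$ such that $v_l^pz$ and $v_l^qz$ are within $e^{-L}$ of each other modulo $\Lambda$. So for $g_l=v_l^{q-p}$ and some $\gamma_l\in\Lambda$, the error
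\[
w_l=g_lz-z-\gamma_l
\]
satisfies $\|v_l^pw_l\|\leq e^{-L}$.

Let $\Sigma'=\{a\in\cA:|\log a_i|\leq S/4,\ h(a)\leq e^S/2\}$. This set is connected and contains $v_l^p$. For $a\in\Sigma'$, both $z+\gamma_l$ and $g_lz$ are $\eps$-good on $a\cA(2T)$. By Proposition \ref{sep}, the continuous function $a\mapsto\|aw_l\|$ takes no value in $[e^{-T},e^{-L}]$ on $\Sigma'$. Hence it is less than $e^{-T}$ on all of $\Sigma'$.

We use this for $a=1$, and for a twist with $a_j=\exp(e^S/2)$ and $a_{j'}=1/a_j$ whose other coordinates are $1$. Here $j\neq i$ is arbitrary and $j'$ is a third place. We obtain
\begin{equation}\label{errors}
|(w_l)_i|\leq H^{-25},\qquad|(w_l)_j|\leq\exp(-H^{100}/2)\quad(j\neq i).
\end{equation}

{\bf Step 3.} We pass to an exactly periodic point. Put
\[
z^*=\frac{\gamma_0}{g_0-1}=z-\frac{w_0}{g_0-1}.
\]
For each $l$, the element
\[
(g_l-1)\gamma_0-(g_0-1)\gamma_l=(g_0-1)w_l-(g_l-1)w_0
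\]
lies in $\Lambda$, and by \eqref{errors} it has $\|\cdot\|<1/P$. So it vanishes, which means that $(g_l-1)z^*=\gamma_l$. Thus $f(z^*,\cdot)$ is invariant under the group generated by $g_0,\dots,g_r$, which has finite index in $G$.

Modulo this group, every twist equals some $a=\prod_lg_l^{t_l}$ with $0\leq t_l<1$. Such an $a$ has $|\log a_i|\leq r+1$ and $h(a)\leq(r+1)H$, so it lies in $\Sigma_i(S)$. We have $|(g_0-1)_i|\geq|\tau|/2\geq1/(2H)$. Since $g_0-1$ is a non-zero algebraic integer, we also have $|(g_0-1)_j|\geq(2e^H)^{-d}$ for all $j$. With \eqref{errors}, this gives $\|a(z-z^*)\|\leq1/A$. So $z^*$ is $(\eps-1/A)$-good on all of $\cA$, and \eqref{inf} completes the proof.
\end{proof}

\subsection{Product coordinates on $\Kb$}
Let $K$ now be CM with $r\geq2$, and let $s=d/2$ be the degree of $F$. We identify the infinite places of $K$ and $F$. The two fields then share the groups $\cA$ and $G$. Take $\Lambda=\cO_K$ and $A=D$, and put $\eps_K=M(K)^{1/d}$, so that $1/2\leq\eps_K\leq P$.

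By Lemma \ref{geom}(2) there is $\omega\in\cO_K\setminus F$ with $\|\omega\|\leq P$. Then $\iota=\omega-\bar\omega$ is purely imaginary at every place, and $(2P)^{-d}\leq|\iota_j|\leq2P$ for all $j$.

Let $\xi\in\cO_K^\vee$ be non-zero with $N(\xi)\leq P^d$, and put $\nu=2N(\xi)^{1/d}\leq2P$. Define $\Fb$-linear maps $\beta,\alpha:\Kb\to\Fb$ by
\[
\beta(z)=\xi z+\overline{\xi z},\qquad\alpha(z)=\iota\xi z+\overline{\iota\xi z}.
\]
Together they identify $\Kb$ with $\Fb^2$, and
\begin{equation}\label{pyth}
4|\xi_jz_j|^2=\beta(z)_j^2+\alpha(z)_j^2/|\iota_j|^2 .
\end{equation}
Consider the fractional ideals
\[
\Lambda_\beta=\beta(\cO_K),\qquad\Lambda_\alpha=\alpha(\cO_K\cap\ker\beta)
\]
of $F$. As $D\xi\in\cO_K$, both $\beta$ and $\alpha$ map $\cO_K$ into $D^{-1}\cO_F$. Also, $\Lambda_\beta$ contains $\beta(D\bar\xi)=2D\xi\bar\xi$, and $\Lambda_\alpha$ contains $\alpha(D\iota\bar\xi)=2D\iota^2\xi\bar\xi$. So the norms of both ideals lie between $P^{-C}$ and $P^C$.

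\begin{lemma}\label{gap}
We have $M(\Lambda_\beta)^{1/s}\leq\nu\eps_K-P^{-7}$.
\end{lemma}

\begin{proof}
Given $y\in\Fb$, let $z$ be the point with $\beta(z)=y$ and $\alpha(z)=1/(2D)$. For $w\in z+\cO_K$, the element $2D\alpha(w)$ of $1+2\cO_F$ is non-zero, so $N_F(\alpha(w))\geq(2D)^{-s}$. By \eqref{pyth} and the superadditivity of the geometric mean,
\[
\nu^2N(w)^{2/d}\geq N_F(\beta(w))^{2/s}+(4DP)^{-2}.
\]
Take the infimum over $w$, and then the supremum over $y$. This gives
\[
\nu^2\eps_K^2\geq M(\Lambda_\beta)^{2/s}+(4DP)^{-2}.
\]
Since $\nu\eps_K\leq2P^2$ and $D\leq P$, we get $\nu\eps_K-M(\Lambda_\beta)^{1/s}\geq1/(64P^6)\geq P^{-7}$.
\end{proof}

\subsection{Clusters near the top of the spectrum}

\begin{proposition}\label{cm}
Let $K$ be CM and $\eps_K-P^{-9}\leq\eps\leq\eps_K$. Then $(\cO_K,\eps)$ is $\ell$-sparse with $\ell=\exp\exp(D^{C\mu})$.
\end{proposition}

\begin{proof}
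{\bf Step 1.} We choose the parameters. Take an integer $A'=P^C$ with $A'\geq P^{10}(2P)^d$, so large that it bounds the discriminant of $F$ and the numbers $N(\Lambda_\alpha)^{\pm1}$, $N(\Lambda_\beta)^{\pm1}$ for every $\xi$ as above. Let $P'$ and $\lambda'$ be the counterparts of $P$ and $\lambda$ for $F$ and $A'$. Choose $S=\exp(D^{C\mu})$ with $S\geq P'$, large enough for Proposition \ref{slab} to apply to $F$ and $A'$. Put
\[
k=\lceil e^{10rS}\rceil,\qquad\ell=10d\big(\lambda(k^{400})+\lambda'(k^{85})+k\big).
\]
Then $\ell\leq\exp\exp(D^{C\mu})$. Suppose that $z_1,\dots,z_k$ is a $(k,\rho)$-cluster at $i$ with $\rho\leq e^{-\ell}$. Choose a set $\Sigma_0\subset\Sigma_i(S)$ of at most $e^{2rS}$ twists such that $\Sigma_i(S)\subset\Sigma_0\,\cA(P^{-12})$.

{\bf Step 2.} We rescale the cluster. Lemma \ref{resonance}, with $b=1$ and $\theta=\pm1$, gives a vector $\xi\in\Xi(a)$, where $a=a^{(i)}(k^{390}/\rho)$, and a set $J$ of at least $k/(2P^3)$ indices. We have $N(\xi)\leq P^d$, and we define $\beta,\alpha,\nu$ using this $\xi$.

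By Lemma \ref{geom}(1), applied to $a^{(i)}(k^{310})^{-1}$, there is $u\in G$ with $k^{-311}\leq u_i\leq k^{-309}$ and $h(u)\leq311\log k$. Let $p,q\in J$ be distinct, and put $\Delta=u(z_p-z_q)$. From \eqref{size} and \eqref{res} we get
\begin{equation}\label{split}
\begin{gathered}
|\beta(\Delta)_i|\leq k^{-8},\qquad k^{73}\leq|\alpha(\Delta)_i|\leq k^{83},\\
|\beta(\Delta)_j|,\ |\alpha(\Delta)_j|\leq k^{312}\rho^{1/(2d)}\quad(j\neq i).
\end{gathered}
\end{equation}

{\bf Step 3.} We make the $\alpha$-coordinates dense. Take $g,n_0$ from Lemma \ref{expsum} for the field $F$, the place $i$ and $Y=k^{85}$. For $x\in\Sigma_0$, let $\Xi'(x)$ be the set given by Lemma \ref{geom}(3) for $\Lambda_\alpha$ and $A'$. Every $\zeta\in\Xi'(x)$ has $k^{-1}\leq|\zeta_i|\leq k$ and $\|\zeta\|\leq e^k$. By \eqref{split}, the point $\zeta\alpha(\Delta)$ therefore satisfies the conditions of Lemma \ref{expsum}(2). Hence
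\[
\bE_n\Big|\sum_{p\in J}\ee\big(\Tr_F(\zeta\alpha(g^nuz_p))\big)\Big|^2\leq|J|+O(|J|^2k^{-10})\leq2|J|.
\]
The sum of these averages over all $x$ and $\zeta$ is at most $2e^{2rS}P'|J|$, which is less than $(|J|/P')^2$. So there is a single $n<n_0$ for which every inner sum has modulus less than $|J|/P'$.

Put $y_p=g^nuz_p$. By Lemma \ref{geom}(3),
\begin{equation}\label{dense}
\min_{p\in J}f_{\Lambda_\alpha}\big(\alpha(y_p)-v,\,x\big)<1/A'\qquad(x\in\Sigma_0,\ v\in\Fb).
\end{equation}
On the other hand, \eqref{split} and Lemma \ref{expsum}(1) give
\begin{equation}\label{tight}
\|x\beta(y_p-y_q)\|\leq1/A'\qquad(x\in\Sigma_0,\ p,q\in J).
\end{equation}

{\bf Step 4.} We show that the $\beta$-coordinate is good on the slab. Fix $q\in J$ and put $y=\beta(y_q)$. Let $x\in\Sigma_0$ and $\varphi=f_{\Lambda_\beta}(y,x)$. Choose $\gamma\in\cO_K$ with $\|x\beta(y_q+\gamma)\|=\varphi$.

By \eqref{dense} with $v=-\alpha(\gamma)$, there are $p\in J$ and $\gamma'\in\cO_K\cap\ker\beta$ such that $w=y_p+\gamma+\gamma'$ has $\|x\alpha(w)\|<1/A'$. By \eqref{tight}, $\|x\beta(w)\|\leq\varphi+1/A'$. So \eqref{pyth} gives
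\[
2x_j|\xi_jw_j|\leq\varphi+2P^{-10}\qquad(j\in I).
\]
In other words, the twist $x'=2x|\xi|/\nu$ satisfies $\nu\|x'w\|\leq\varphi+2P^{-10}$. Furthermore,
\[
h(x'g^nu)\leq e^S+h(a)+2\log P+\lambda'(k^{85})+311\log k\leq2\log(1/\rho).
\]
Since $z_p$ belongs to the cluster, $\|x'w\|\geq f(z_p,x'g^nu)\geq\eps$. Therefore $\varphi\geq\nu\eps-2P^{-10}$.

Now use \eqref{rules} and $\nu\eps\leq2P^2$ to pass from $\Sigma_0$ to the whole slab. For all $x\in\Sigma_i(S)$ we obtain
\[
f_{\Lambda_\beta}(y,x)\geq\nu\eps-4P^{-10}\geq\nu\eps_K-3P^{-8}.
\]
The last quantity is at least $1/A'$, because $\nu\eps_K\geq P^{-7}$ by Lemma \ref{gap}. Proposition \ref{slab} now gives $M(\Lambda_\beta)^{1/s}\geq\nu\eps_K-4P^{-8}$. This contradicts Lemma \ref{gap}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be any field with $r\geq2$. Take $\Lambda=\cO_K$, $A=D$ and $\eps_K=M(K)^{1/d}$. Choose $t\in P^{-11}\bZ$ with
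\[
M(K)-P^{-10}\leq t\leq M(K)-P^{-11},
\]
and put $\eps=t^{1/d}$. Since $\eps_K\geq1/2$, we have $\eps_K-P^{-9}\leq\eps\leq\eps_K$. We may assume $t\geq1/A$: if necessary, replace $A$ by $2^{d+1}D$, which changes only the constants above.

By Propositions \ref{noncm} and \ref{cm}, the hypotheses of Proposition \ref{sep} hold with an integer $L$ that does not depend on $t$ and satisfies
\[
L\leq\begin{cases}\exp(D^{C\mu})&\text{if $K$ is not CM},\\
\exp\exp\exp(D^{C\mu})&\text{if $K$ is CM}.\end{cases}
\]
As $\mu\ll R^{2/r}$, each quantity $e^{O(L)}$ below is at most $B$, once the constant in the theorem is large enough.

(1) By Corollary \ref{finite}, the set $X=\{z\in\Kb/\cO_K:m(z)\geq t\}$ has at most $Q=e^{O(L)}$ points. It contains every $z$ with $m(z)\geq M(K)-P^{-11}$. Each $z\in X$ has the form $\gamma/(u_1^p-1)$ with $1\leq p\leq Q$. So its order divides the integer
\[
n_z=N(u_1^p-1)\leq(2e^{PQ})^d=\exp(e^{O(L)}).
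\]

(2) The set $X$ is finite and non-empty, so $m$ takes the value $M(K)$ on it. For $z\in X$, all values of $N$ on $z+\cO_K$ lie in $n_z^{-1}\bZ$. Hence the infimum $m(z)$ is a minimum and lies in $n_z^{-1}\bZ$. Two distinct values of $m$ on $X$ therefore differ by at least $\exp(-e^{O(L)})$. Outside $X$ we have $m<M(K)-P^{-11}$. This proves (2).

(3) The number $t$ is not known in advance, so run the algorithm of Proposition \ref{algo} for every $t\in P^{-11}\bZ$ in $[1/A,P^d]$. This takes $e^{O(L)}$ bit operations in total. Every output value is the exact value of $m$ at some point, so it is at most $M(K)$. For the $t$ chosen above we have $t+e^{-L}\leq M(K)$, and the corresponding list contains all $z$ with $m(z)=M(K)$. Thus the largest output value is $M(K)$, and the points listed with this value are exactly the maximizers.
\end{proof}

\end{document}
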